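\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\bv}[1]{[\![ #1 ]\!]}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\GMP}{\mathsf{GMP}}
\newcommand{\IGMP}{\mathsf{IGMP}}

\begin{document}

\title{Indestructible Guessing Models and Random Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox and Krueger proved that the indestructible guessing model principle
$\IGMP$ is consistent with an arbitrarily large continuum.
We give a short proof of their theorem, by showing that $\IGMP$ holds after
forcing with any measure algebra over a model of $\PFA$.
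The proof also yields the consistency of $\IGMP$ with $\cf(2^\omega) = \omega_1$.
\end{abstract}

\maketitle

Guessing models originate in work of Viale and Weiss \cite{VW}, who deduced from
$\PFA$ that the $\omega_1$-guessing models are stationary in
$P_{\omega_2}(H(\theta))$ for every $\theta \ge \omega_2$.
This statement is known as $\GMP$.
Cox and Krueger \cite{CK} strengthened it to the principle $\IGMP$, in which the
models must remain guessing after any forcing that preserves $\omega_1$.
Their main theorem is that, relative to a supercompact cardinal, $\IGMP$ is
consistent with $2^\omega$ being any prescribed cardinal of cofinality at least
$\omega_2$.
They force with the product of a strongly proper collapse and Cohen forcing, and
then with a finite support iteration which specializes trees.
Most of their work goes into proving the approximation property for the quotients
that arise in lifting a supercompactness embedding.
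We know of no other proof in the literature.

We show here that it is enough to add random reals to a model of $\PFA$.
The consistency of $\PFA$ is the only substantial result which we quote.
The argument is one application of $\PFA$ to a poset of finite conditions, and it
produces the guessing models and their indestructibility together.
It involves no quotients, no lifting of embeddings, and no previous results on
guessing models.
It also allows the continuum to have cofinality $\omega_1$, a case left open in
\cite{CK}; see \cite{LS} and \cite{Honzik} for discussions of this problem.

The idea is as follows.
If a model of size $\omega_1$ approximates a set $d$ but does not guess it, then
the model contains an uncountable sequence of better and better guesses at $d$.
We use $\PFA$ to color the names for such guesses with countably many colors, so
that each guess has, in expectation, at most one predecessor of its own color.
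By the Borel--Cantelli lemma it has only finitely many, and this excludes an
uncountable sequence for as long as $\omega_1$ is preserved.

The closest earlier work concerns trees.
Laver \cite{Laver} proved that, over a model of $\mathsf{MA}_{\omega_1}$, measure
algebras preserve the specialness of Aronszajn trees.
Building on this, Lambie-Hanson and Stejskalov\'a \cite{LS} proved that in a measure
algebra extension of a model of $\PFA$, all trees of height and size $\omega_1$ are
special in the generalized sense of Baumgartner \cite{Baumgartner}.
The choice of model is taken from these papers, although their results are not used.
Securing the guessing property by a coloring goes back to \cite{VW} and \cite{CK},
and our sequences of improving guesses adapt Baumgartner's treatment of trees with
$\omega_1$ many branches.
The poset uses Todor\v{c}evi\'c's method of side conditions \cite{Todorcevic}, and
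its properness is a measure-theoretic version of the familiar ultrafilter proof that
the specializing forcing of \cite{BMR} is c.c.c.
Summability conditions have been used before in the study of random extensions, for
example by Hirschorn \cite{Hirschorn}.

\bigskip

Section 1 contains the definitions and some standard facts about measure algebras.
In Section 2 we prove a lemma on comparing guesses.
In Section 3 we use it to show that our poset is proper, and apply $\PFA$.
In Section 4 we obtain $\IGMP$ in the random extension and deduce the consistency
result.

\section{Preliminaries}

We take for granted the basic theory of proper forcing and of Boolean-valued models,
as in \cite{Jech}.
The following notions are those of \cite{CK}.

\begin{definition}
Let $N$ be a set.
A set $d \subseteq N$ is \emph{countably approximated by $N$} if $d \cap a \in N$
whenever $a \in N$ is countable in $N$.
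The set $N$ is \emph{$\omega_1$-guessing} if every countably approximated
$d \subseteq N \cap On$ with $\sup(d) < \sup(N \cap On)$ has the form $e \cap N$ for
some $e \in N$.
It is \emph{indestructibly $\omega_1$-guessing} if it is $\omega_1$-guessing in every
generic extension which preserves $\omega_1$.

The principle $\IGMP$ says that for each cardinal $\theta \ge \omega_2$, the
indestructibly $\omega_1$-guessing sets are stationary in $P_{\omega_2}(H(\theta))$.
\end{definition}

Recall that $\PFA$ asserts that for any $\omega_1$ many dense subsets of a proper
poset, some filter meets them all.

\begin{thm}[Baumgartner; see {\cite[Theorem 31.21]{Jech}}]\label{pfa}
If $\kappa$ is supercompact, then there is a proper $\kappa$-c.c.\ poset of size
$\kappa$ which forces $\PFA$ and $2^\omega = \omega_2 = \kappa$.
\end{thm}

A \emph{measure algebra} is a complete Boolean algebra $\B$ with a strictly positive,
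countably additive probability measure $\mu$.
Fix one until the end of the proof of Theorem \ref{main}.
We write $\bv{\varphi}$ for the Boolean value of $\varphi$.
Let $G$ be a $V$-generic filter on $\B$.
Since $\B$ is c.c.c., if $\chi$ is a large regular cardinal and
$\B \in N \prec H(\chi)$, then $N[G] \prec H(\chi)^{V[G]}$, and $N[G]$ has the same
ordinals as $N$.
The Borel--Cantelli lemma takes the following form: if $\langle b_s : s \in J \rangle$
is a countable family in $V$ of elements of $\B$, and $\sum_{s} \mu(b_s) < \infty$,
then $b_s \in G$ for only finitely many $s$.

As usual, we regard a bounded measurable function on the measure space underlying
$\B$ as a name for a real.
The next lemma is Solovay's method of extending measures to a random extension
\cite{Solovay}.

\begin{lemma}\label{solovay}
Let $U$ be an ultrafilter on a set $I$.
There is a $\B$-name $\dot\nu$ for a finitely additive probability measure, defined
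on all subsets of $I$ in the extension, such that for any name $\dot A$ for a subset
of $I$,
$$
\text{if } \Vdash \dot\nu(\dot A) = 0, \text{ then }
\lim_{i \to U} \mu(\bv{i \in \dot A}) = 0.
$$
\end{lemma}

\begin{proof}
The function $b \mapsto \lim_{i \to U} \mu(b \wedge \bv{i \in \dot A})$ is finitely
additive and bounded by $\mu$, and hence is countably additive.
By the Radon--Nikodym theorem it has a density $f_{\dot A}$ with values in $[0,1]$.
If $b$ forces that $\dot A$ is the disjoint union of $\dot A_0$ and $\dot A_1$, then
below $b$ the measure associated with $\dot A$ is the sum of the other two, so $b$
forces that $f_{\dot A} = f_{\dot A_0} + f_{\dot A_1}$.
In particular, taking $\dot A_1$ to be empty, the value of $f_{\dot A}$ depends only
on the value of $\dot A$.
Also $f_{\check I} = 1$.
So $\dot\nu(\dot A) := f_{\dot A}$ defines a name for a finitely additive probability
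measure.
The limit in the statement is equal to $\int f_{\dot A} \, d\mu$.
\end{proof}

\section{Comparing Guesses}

Fix a cardinal $\theta \ge \omega_2$.
For $u, v \subseteq \theta$, let $\Delta(u,v)$ be the least element of the symmetric
difference of $u$ and $v$, or $\theta$ if $u = v$.
Observe that
\begin{equation}\label{ultra}
\Delta(e,v) < \Delta(u,v) \quad \text{implies} \quad \Delta(e,u) = \Delta(e,v).
\end{equation}

\begin{definition}
Let $u, v \subseteq \theta$ and $E \subseteq P(\theta)$.
We say that $u$ \emph{beats $E$ at $v$} if $\Delta(e,v) < \Delta(u,v)$ for all
$e \in E$.
\end{definition}

Thus $u$ is a better guess at $v$ than any member of $E$.
When $v$ is chosen at random, countably many guesses are already unbeatable.

\begin{lemma}\label{balls}
Let $\nu$ be a finitely additive probability measure on $P(I)$, and let
$v_i \subseteq \theta$ for $i \in I$.
Then there is a nonempty countable set $E \subseteq P(\theta)$ such that for all
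$u \subseteq \theta$,
$$
\nu(\{ i \in I : u \text{ beats } E \text{ at } v_i \}) = 0.
$$
\end{lemma}

\begin{proof}
A \emph{ball} is a set
$B(u,\gamma) := \{ v \subseteq \theta : v \cap \gamma = u \cap \gamma \}$, where
$u \subseteq \theta$ and $\gamma \le \theta$.
The \emph{mass} of a ball $B$ is $\nu(\{ i : v_i \in B \})$.
If two balls meet, then one contains the other.
Any family of pairwise intersecting balls $B(u,\gamma)$ has a common point, namely the
union of the sets $u \cap \gamma$.

Fix $n \ge 1$, and call a ball \emph{heavy} if its mass is at least $1/n$.
Choose pairwise disjoint heavy balls $B_1, \ldots, B_k$, with $k \le n$ as large as
possible.
By the maximality of $k$, the heavy balls contained in $B_j$ pairwise intersect, so
they have a common point $e_j$.
Again by maximality, every heavy ball meets some $B_j$.
It then contains $B_j$ or is contained in $B_j$, and in either case $e_j$ belongs to it.
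Collecting these points for all $n$, we get a countable set $E$ which meets every ball
of positive mass.

Let $u \subseteq \theta$.
If $u \in E$, then $u$ does not beat $E$ anywhere.
Otherwise let $\gamma := \sup \{ \Delta(e,u) + 1 : e \in E \}$.
The ball $B(u,\gamma)$ is disjoint from $E$, so it has mass $0$.
If $u$ beats $E$ at $v$, then by \eqref{ultra}, $\Delta(e,u) < \Delta(u,v)$ for all
$e \in E$, and therefore $v \in B(u,\gamma)$.
\end{proof}

Let $X$ be the set of all functions from $\theta$ to $\B$.
We treat $x \in X$ as a name for the set $x^G := \{ \alpha : x(\alpha) \in G \}$.
Every name for a subset of $\theta$ is equivalent to a member of $X$.
For $E \subseteq X$ and $x, y \in X$, define
$$
b(E,x,y) := \bv{\, x^{\dot G} \text{ beats } \{ e^{\dot G} : e \in E \}
\text{ at } y^{\dot G} \,}.
$$
Enlarging $E$ can only decrease this value.

\begin{proposition}\label{limit}
Let $U$ be an ultrafilter on a set $I$, and let $y_i \in X$ for $i \in I$.
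Then there is a countable set $E \subseteq X$ such that for all $x \in X$,
$$
\lim_{i \to U} \mu(b(E,x,y_i)) = 0.
$$
\end{proposition}

\begin{proof}
Let $\dot\nu$ be as in Lemma \ref{solovay}.
By the maximum principle, there is a countable $E \subseteq X$ such that
$\{ e^{\dot G} : e \in E \}$ is forced to satisfy Lemma \ref{balls} for $\dot\nu$ and
the sets $y_i^{\dot G}$.
Given $x \in X$, let $\dot A$ be the name with $\bv{i \in \dot A} = b(E,x,y_i)$ for all
$i \in I$.
Then $\Vdash \dot\nu(\dot A) = 0$, and Lemma \ref{solovay} applies.
\end{proof}

\section{The Coloring Poset}

Fix a $\B$-name $\dot C$ for a club subset of $P_{\omega_2}(H(\theta))$, and a regular
cardinal $\chi$ which is large relative to $\B$, $\theta$, and $\dot C$.
Let $\M$ be the set of countable elementary substructures of $H(\chi)$ which have
$\B$, $\theta$, $X$, and $\dot C$ as members.

A \emph{node} is a triple $s = (M_s,x_s,n_s) \in \M \times X \times \omega$.
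We call $M_s$ the \emph{model} and $n_s$ the \emph{color} of $s$.
For nodes $s$ and $t$, write $s < t$ if $s \in M_t$.
In that case $M_s \in M_t$ and $M_s \subseteq M_t$, so $<$ is a strict partial order.
Define the \emph{weight}
$$
w(s,t) :=
\begin{cases}
\mu(b(X \cap M_s, x_s, x_t)) & \text{if } s < t \text{ and } n_s = n_t, \\
0 & \text{otherwise.}
\end{cases}
$$

\begin{definition}
Let $\p$ be the poset, ordered by reverse inclusion, of all finite sets $p$ of nodes
satisfying:
\begin{enumerate}
\item[(a)] if $s, t \in p$, then $s < t$, $t < s$, or $M_s = M_t$;
\item[(b)] if $t \in p$, then $\sum_{s \in p} w(s,t) < 1$.
\end{enumerate}
\end{definition}

By (a), the models occurring in a condition form an $\in$-chain, and each node of the
condition belongs to all models of the chain which are above its own.

\begin{lemma}\label{add}
Let $p \in \p$, and let $n$ be a color not used in $p$.
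\begin{enumerate}
\item If $p \in M \in \M$ and $x \in X$, then $p \cup \{ (M,x,n) \} \in \p$.
\item If $K \in M$ are consecutive models of $p$ and $x \in X \cap M$, then
$p \cup \{ (K,x,n) \} \in \p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the color is new, all weights involving the added node are $0$, so (b) holds.
In (1), the added node is above every node of $p$.
In (2), it belongs to $M$, and hence to every model of $p$ above $K$, while the nodes
of $p$ whose models are below $K$ belong to $K$.
So (a) holds.
\end{proof}

\begin{proposition}\label{proper}
The poset $\p$ is proper.
\end{proposition}

\begin{proof}
Let $M^*$ be a countable elementary substructure of a sufficiently large $H(\chi^*)$
containing all of the objects defined so far, and let $p \in \p \cap M^*$.
Then $M := M^* \cap H(\chi)$ is in $\M$.
By Lemma \ref{add}(1), $p$ has an extension in which $M$ occurs.
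We show that any such extension is $M^*$-generic.
If not, then there are a dense open set $D \in M^*$ and a condition $q \in D$, in which
$M$ occurs, such that $q$ is incompatible with every member of $D \cap M^* = D \cap M$.

Let $r := q \cap M$ and $k := |q \setminus r|$.
Then $r \in M$, $k \ge 1$, and by (a), $M \subseteq M_t$ for all $t \in q \setminus r$.
Fix a rational $\varepsilon > 0$ such that all of the sums in (b) for $q$ are less than
$1 - k\varepsilon$.
Let $I$ be the set of all pairs $i = (q_i,K_i) \in D \times \M$ such that:
\begin{enumerate}
\item[(i)] $r \subseteq q_i$, $|q_i \setminus r| = k$, and $K_i \subseteq M_t$ for all
$t \in q_i \setminus r$;
\item[(ii)] all of the sums in (b) for $q_i$ are less than $1 - k\varepsilon$;
\item[(iii)] $q_i$ is incompatible with every member of $D \cap K_i$.
\end{enumerate}
Then $I \in M^*$ and $(q,M) \in I$.
So every $a \in M^* \cap H(\chi)$ belongs to $K_i$ for some $i \in I$, and by
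elementarity the same is true of every $a \in H(\chi)$.
Applying this to finite tuples, we see that there is an ultrafilter $U$ on $I$ which
contains $\{ i : a \in K_i \}$ for each $a \in H(\chi)$.

For $j \in I$, list $q_j \setminus r$ as $t(j,1), \ldots, t(j,k)$.
Apply Proposition \ref{limit} to each of the $k$ families
$\langle x_{t(j,l)} : j \in I \rangle$, and let $E$ be the union of the resulting
countable sets.
Fix $i \in I$ with $E \in K_i$.
If $s \in q_i \setminus r$, then $E \subseteq X \cap M_s$, so for $1 \le l \le k$,
$$
\lim_{j \to U} w(s,t(j,l)) \le \lim_{j \to U} \mu(b(E,x_s,x_{t(j,l)})) = 0.
$$
Hence we can fix $j \in I$ such that $q_i \in K_j$, and $w(s,t) < \varepsilon$ for all
$s \in q_i \setminus r$ and $t \in q_j \setminus r$.

Every node of $q_i$ is below every node of $q_j \setminus r$, so $q_i \cup q_j$
satisfies (a).
For the same reason, if $t \in q_i$, then the sum in (b) is the same for
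$q_i \cup q_j$ as for $q_i$.
If $t \in q_j \setminus r$, then the sum exceeds the one for $q_j$ by less than
$k\varepsilon$, so it is less than $1$ by (ii).
Thus $q_i \cup q_j$ is a condition.
But $q_i \in D \cap K_j$, which contradicts (iii) for $j$.
\end{proof}

\begin{proposition}\label{coloring}
Assume $\PFA$.
Then there is a set $S$ of nodes such that:
\begin{enumerate}
\item $S$ satisfies (a), and its models form an $\in$-increasing sequence
$\langle N_\xi : \xi < \omega_1 \rangle$ whose union contains $\omega_1$;
\item $\sum_{s \in S} w(s,t) \le 1$ for all $t \in S$;
\item if $0 < \xi < \omega_1$ and $x \in X \cap N_\xi$, then $x = x_s$ for some
$s \in S \cap N_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $M \in \M$, fix an enumeration $\langle x^M_m : m < \omega \rangle$ of
$X \cap M$.
For $\alpha < \omega_1$, let $D_\alpha$ be the set of conditions in which some model
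has $\alpha$ as a member.
It is dense by Lemma \ref{add}(1).
For $\alpha < \omega_1$ and $m < \omega$, let $A_{\alpha,m}$ be the set of conditions
containing nodes $s < t$ with $M_t \cap \omega_1 = \alpha$ and $x_s = x^{M_t}_m$.
Let $D_{\alpha,m}$ be the dense set of conditions which either belong to $A_{\alpha,m}$
or have no extension in it.
Let $g$ be a filter on $\p$ meeting all of the sets $D_\alpha$ and $D_{\alpha,m}$, and
let $S := \bigcup g$.

Every finite subset of $S$ is contained in a condition, so $S$ satisfies (a) and (2).
The map $M \mapsto M \cap \omega_1$ is strictly increasing on the models of $S$, and its
range is unbounded in $\omega_1$.
This gives (1).
For (3), let $\alpha := N_\xi \cap \omega_1$ and $x = x^{N_\xi}_m$.
Choose $p \in g \cap D_{\alpha,m}$ in which both $N_0$ and $N_\xi$ occur.
By Lemma \ref{add}(2), $p$ has an extension in $A_{\alpha,m}$, so $p \in A_{\alpha,m}$.
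Since $N_\xi$ is the only model of $S$ which meets $\omega_1$ in $\alpha$, $p$ contains
the required node.
\end{proof}

\section{$\IGMP$ in the Random Extension}

Assume $\PFA$.
Fix $S$ and $\langle N_\xi : \xi < \omega_1 \rangle$ as in Proposition \ref{coloring},
and let $N := \bigcup_{\xi < \omega_1} N_\xi$.
Then $N \prec H(\chi)$, $|N| = \omega_1 \subseteq N$, and $S \subseteq N$.
Let $G$ be a $V$-generic filter on $\B$.
The subsets of $\theta$ which belong to $N[G]$ are exactly the sets $x^G$ for
$x \in X \cap N$.

\begin{proposition}\label{guess}
Let $W$ be an outer model of $V[G]$ with the same $\omega_1$.
Suppose that $d \in W$ is a subset of $N \cap \theta$, and $d \cap N_\xi \in N[G]$ for
all $\xi < \omega_1$.
Then $d = x^G \cap N$ for some $x \in X \cap N$.
\end{proposition}

\begin{proof}
We work in $W$.
Suppose that there is no such $x$.
Then for each $x \in X \cap N$, the ordinal
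$$
\gamma(x) := \Delta(x^G \cap N, d)
$$
belongs to $N \cap \theta$.
If two subsets of $\theta$ in $N[G]$ differ, then their least difference is in $N$.
So by \eqref{ultra}, for $e, x \in X \cap N$,
\begin{equation}\label{delta}
\gamma(e) < \gamma(x) \quad \text{implies} \quad \Delta(e^G,x^G) = \gamma(e).
\end{equation}

\begin{claim}\label{better}
For each $\xi < \omega_1$, there is $x \in X \cap N$ such that $\gamma(e) < \gamma(x)$
for all $e \in X \cap N_\xi$.
\end{claim}

\begin{proof}
As $\omega_1$ is preserved, there is $\eta < \omega_1$ such that $\gamma(e) \in N_\eta$
for all $e \in X \cap N_\xi$.
For these $e$ we have $\gamma(e) = \Delta(e^G \cap N_\eta, d \cap N_\eta)$.
Therefore the set
$$
u := (d \cap N_\eta) \cup \bigcup \{ e^G \cap \gamma(e) : e \in X \cap N_\xi \}
$$
is definable in $H(\chi)^{V[G]}$ from $G$, $X \cap N_\xi$, $N_\eta$, and
$d \cap N_\eta$, all of which are in $N[G]$.
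So $u = x^G$ for some $x \in X \cap N$.
Now $u \cap N \subseteq d$, and $d \cap (\gamma(e)+1) \subseteq u$ for each
$e \in X \cap N_\xi$.
Hence $\gamma(e) < \gamma(x)$ for each such $e$.
\end{proof}

Call a node $s \in S$ a \emph{record} if $\gamma(e) < \gamma(x_s)$ for all
$e \in X \cap M_s$.

\begin{claim}
There are uncountably many records.
\end{claim}

\begin{proof}
Given $\xi < \omega_1$, we find a record which is not in $N_\xi$.
Let $\eta$ be least such that $N_\eta$ contains some $x$ satisfying Claim \ref{better}
for $\xi$, and fix such an $x$.
Clearly $x \notin N_\xi$, so $\eta > \xi$.
By Proposition \ref{coloring}(3), there is $s \in S \cap N_\eta$ with $x_s = x$.
Then $s \notin N_\xi$, and $M_s = N_\zeta$ for some $\zeta < \eta$.
Let $e \in X \cap M_s$.
By the minimality of $\eta$, there is $e' \in X \cap N_\xi$ with
$\gamma(e) \le \gamma(e')$, and so $\gamma(e) < \gamma(x)$.
Thus $s$ is a record.
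\end{proof}

Fix an uncountable set $R$ of records which all have the same color.
Choose $\xi$ such that $R \cap N_\xi$ is infinite, and choose $t \in R \setminus N_\xi$.
By (a), $N_\xi \subseteq M_t$.
Consider any $s \in R \cap N_\xi$.
Then $s < t$, and in particular $x_s \in M_t$.
Since $s$ and $t$ are records, $\gamma(e) < \gamma(x_s) < \gamma(x_t)$ for all
$e \in X \cap M_s$.
By \eqref{delta}, for all such $e$,
$$
\Delta(e^G,x_t^G) = \gamma(e) < \gamma(x_s) = \Delta(x_s^G,x_t^G).
$$
In other words, $b(X \cap M_s, x_s, x_t) \in G$.

So the countable family
$$
\langle b(X \cap M_s, x_s, x_t) : s \in S, \ s < t, \ n_s = n_t \rangle,
$$
which lies in $V$, has infinitely many terms in $G$.
By Proposition \ref{coloring}(2), the measures of its terms have sum at most $1$.
This contradicts the Borel--Cantelli lemma.
\end{proof}

\begin{thm}\label{main}
Assume $\PFA$.
Then every measure algebra forces $\IGMP$.
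\end{thm}

\begin{proof}
The cardinal $\theta \ge \omega_2$ and the name $\dot C$ were arbitrary.
So it suffices to show that in $V[G]$, the set $N' := N[G] \cap H(\theta)^{V[G]}$
belongs to $C := \dot C^G$ and is indestructibly $\omega_1$-guessing.

Since $C \in N[G]$ and $\omega_1 \subseteq N[G]$, elementarity implies that
$C \cap N[G]$ is a directed family with union $N'$.
This family has size at most $\omega_1$, so $N' \in C$.
Note also that $N' \prec H(\theta)^{V[G]}$ and $N' \cap On = N \cap \theta$.

Let $W$ be any outer model of $V[G]$ with the same $\omega_1$.
Suppose that $d \in W$ is a bounded subset of $N' \cap On$ which is countably
approximated by $N'$.
Fix $\delta \in N \cap \theta$ with $d \subseteq \delta$.
For each $\xi < \omega_1$, the set $N_\xi \cap \delta$ belongs to $N'$ and is countable
there, so $d \cap N_\xi = d \cap (N_\xi \cap \delta) \in N'$.
By Proposition \ref{guess}, there is $x \in X \cap N$ with $d = x^G \cap N$.
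Then $e := x^G \cap \delta$ is in $N'$, and $d = e \cap N'$.
\end{proof}

The theorem of Cox and Krueger follows, with a weaker assumption on the cofinality.

\begin{corollary}
Assume $\mathsf{GCH}$.
Let $\kappa$ be supercompact, and let $\lambda \ge \kappa$ be a cardinal of uncountable
cofinality.
Then there is a generic extension, preserving $\omega_1$ and all cardinals and
cofinalities $\ge \kappa$, in which $\kappa = \omega_2$, $2^\omega = \lambda$, and
$\IGMP$ holds.
If $\cf(\lambda) \ge \kappa$, then also $2^{\omega_1} = \lambda$ in this extension.
\end{corollary}

\begin{proof}
Let $V_1$ be an extension by the poset of Theorem \ref{pfa}.
By $\mathsf{GCH}$, $\lambda^\omega = \lambda$ in $V$.
By properness, every countable subset of $\lambda$ in $V_1$ is covered by a countable
set in $V$.
So in $V_1$, $\lambda^\omega = \lambda \cdot 2^\omega = \lambda$.
Now force over $V_1$ with the measure algebra of the product measure on $2^\lambda$.
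This algebra is c.c.c., has size $\lambda^\omega = \lambda$, and adds $\lambda$ many
reals, so it forces that $2^\omega = \lambda$.
It forces $\IGMP$ by Theorem \ref{main}.

If $\cf(\lambda) \ge \kappa$, then $\lambda^{<\kappa} = \lambda$ in $V$.
Counting names gives $\lambda^{\omega_1} = \lambda$ in $V_1$, and then
$2^{\omega_1} = \lambda$ in the final model.
\end{proof}

For example, taking $\lambda = \kappa^{+\omega_1}$ gives a model of $\IGMP$ in which
$2^\omega = \aleph_{\omega_1}$.

\bigskip

The proof applies $\PFA$ to a poset built from the measure algebra, so it is not a
preservation theorem for guessing models in $\mathsf{ZFC}$.
The principle $\GMP$ is always preserved by adding Cohen reals \cite{HLS}, but it can
consistently be destroyed by a c.c.c.\ forcing \cite{LS2}.
This suggests two questions.

\begin{enumerate}
\item Is $\GMP$ preserved by every measure algebra?
\item Can $\PFA$ be replaced by $\IGMP + \mathsf{MA}_{\omega_1}$ in Theorem \ref{main}?
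\end{enumerate}

\end{document}
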